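\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\title[Singularity of Gaussian measures under NSE and heat flows]
{A short proof that the Navier--Stokes and heat flows produce mutually singular measures}
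\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikov and Tolomeo proved that the law of a random strong solution of the Navier--Stokes equations on $\TT^d$, $d\ge2$, is singular at almost every time with respect to the heat evolution of a Gaussian measure with covariance $(-\Delta)^{-\alpha}$. We give a short, elementary proof of this theorem. It also shows that the exceptional times are at most countable.

The proof covers almost all Gaussian samples by countably many compact sets, each of which the nonlinear flow leaves at once and cannot re-enter for a fixed time. This follows from Taylor's formula for a single Fourier coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Consider the incompressible Navier--Stokes equations
\begin{equation}\label{eqn:NSE}\tag{NSE}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla P=\Delta u,\\
\nabla\cdot u=0,\quad u(0)=u_0,
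\end{cases}
\end{equation}
for mean-zero vector fields on $\TT^d$, $d\ge2$. Fix $\sigma>\frac d2+6$. Let $\WP(t)\subseteq\dot H^\sigma$ be the set of data that have a mild solution $u\in C([0,t];\dot H^\sigma)$, and for such data write $\Phi_t(u_0)=u(t)$. If $u_0$ is random with law $\nu_0$, the solutions that survive until time $t$ are described by the measure
\[
\nu_t:=(\Phi_t)_\#\bigl(\mathbf 1_{\WP(t)}\,\nu_0\bigr).
\]

For many Hamiltonian PDEs, a Gaussian measure remains equivalent to its image under the flow, as Tzvetkov \cite{Tzv15} showed for the BBM equation. Failures of this quasi-invariance are known for a dispersionless model \cite{OST18}, the cubic Szeg\H o equation \cite{CT24}, transport equations \cite{dSL26}, and energy-critical and supercritical Schr\"odinger equations \cite{Coe26}. A parabolic flow smooths its data, so for \eqref{eqn:NSE} the Gaussian measure has to be smoothed as well. Let $\mu_0$ be the centred Gaussian measure on divergence-free fields with covariance $(-\Delta)^{-\alpha}$, and put
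\[
\mu_s:=(\re^{s\Delta})_\#\mu_0,\qquad s>0.
\]
Nikov and Tolomeo \cite[Theorem~1.1]{NT26} proved that if $\alpha>\sigma+\frac d2$, then for every $\nu_0$ and every $s_0\ge0$ one has $\nu_t\perp\mu_{s_0+t}$ for almost every $t>0$. The purpose of this note is to give a simpler proof, which yields the following stronger statement.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\sigma>\frac d2+6$, and let $\nu_0$ be a Borel probability measure on $\dot H^\sigma(\TT^d)$. There is a countable set $\cN$ such that
\[
\nu_t\perp\mu_s\qquad\text{for all } t\in(0,\infty)\setminus\cN,\quad s>0,\quad \alpha\in\RR.
\]
In particular, for every $s_0\ge0$, the set $\{t>0:\nu_t\not\perp\mu_{s_0+t}\}$ has Lebesgue measure zero.
\end{thm}

The proof applies without further work to continuations of the flow past a blow-up time, and so it also strengthens \cite[Corollary~1.2]{NT26}.

\begin{cor}\label{cor:ext}
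Let $\cE$ be a Borel set of divergence-free distributions on $\TT^d$, and let $\widetilde\Phi_t\colon\cE\to\cE$, $t\ge0$, be Borel maps. Assume that
$\widetilde\Phi_{t+h}(u_0)=\Phi_h(\widetilde\Phi_t(u_0))$
whenever $h>0$ and $\widetilde\Phi_t(u_0)\in\WP(h)$. Then, for every Borel probability measure $\nu_0$ on $\cE$, the conclusion of Theorem~\ref{thm:main} holds with $(\widetilde\Phi_t)_\#\nu_0$ in place of $\nu_t$.
\end{cor}

\subsection{Heuristic and strategy of the proof}
Suppose that a solution resembles a sample of $\mu_s$ at two nearby times, $0$ and $h$. Let $f(t)$ be its Fourier coefficient at a frequency $n$ chosen so that $\re^{-s|n|^2}\approx h^3$. Then $f(0)$ and $f(h)$ are both $O(h^3)$. By the equation, $f'(0)$ is quadratic in $u(0)$ and $f''(0)$ is cubic. Splitting $n$ into two or three nearly equal parts suggests that
\[
|f'(0)|\approx\re^{-s|n|^2/2}\approx h^{3/2},\qquad
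|f''(0)|\lesssim\re^{-s|n|^2/3}\approx h.
\]
Since $f'''$ is bounded, Taylor's formula gives $|f'(0)|\lesssim h^2$. For small $h$ this is a contradiction.

Two ideas here come from \cite{NT26}: the observation that the nonlinearity halves the Gaussian decay rate, and the plan of finding a set of full measure that trajectories rarely visit. The use of a Taylor expansion in time to obtain singularity outside a countable set goes back to Coe and Tolomeo \cite{CT24}, whose reference measure does not depend on time. In our setting, the gap between $h^{3/2}$ and $h^2$ lets one set serve for a whole interval of values of $s$, so the time dependence of $\mu_s$ causes no difficulty.

The proof in \cite{NT26} integrates a convexity estimate for weighted energies of Fourier shells near a Lebesgue point of a set of times. This requires a local theory in exponentially weighted spaces. It also requires variance bounds on shells with many lattice points, with a separate argument for $d=2$. We need none of these steps. Exponential weights appear only at the times $0$ and $h$, where the weighted norms are bounded by assumption, and the Gaussian lower bound comes from conditioning on all but two scalar variables.

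\subsection{Notation}
The torus $\TT^d=(\RR/2\pi\ZZ)^d$ carries normalised Lebesgue measure, and $\widehat v(n)=\int v(x)\re^{-\ri n\cdot x}\,\rd x$. All vector fields are real and have mean zero, so frequencies range over $\ZZ^d\setminus\{0\}$. Let $\Pi$ be the Leray projection. Its symbol $\Pi_n$ is the orthogonal projection onto the hyperplane normal to $n$. We set $B(v,w)=-\Pi\operatorname{div}(v\otimes w)$, that is,
\begin{equation}\label{eqn:B}
\widehat{B(v,w)}(n)=-\ri\,\Pi_n\sum_{p+q=n}\bigl(n\cdot\widehat v(p)\bigr)\widehat w(q).
\end{equation}
A \emph{mild solution} is a divergence-free $u\in C([0,T];\dot H^\sigma)$ with
\[
u(t)=\re^{t\Delta}u_0+\int_0^t\re^{(t-t')\Delta}B(u,u)(t')\,\rd t'.
\]
The definition in \cite{NT26} also asks that $u\in L^2([0,T];\dot H^{\sigma+1})$. This is automatic from the energy estimate for the heat equation, since $B(u,u)\in C([0,T];\dot H^{\sigma-1})$.

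The measure $\mu_s$ has covariance $\Pi(-\Delta)^{-\alpha}\re^{2s\Delta}$. It is the law of
\begin{equation}\label{eqn:series}
\sum_{n\ne0}|n|^{-\alpha}\re^{-s|n|^2}\,\Pi_nG_n\,\re^{\ri n\cdot x},
\end{equation}
where the $G_n$ are standard complex Gaussian vectors, independent except that $G_{-n}=\overline{G_n}$. We write $A\lesssim A'$ for $A\le CA'$. The constant $C$ may always depend on $d$ and $\sigma$.

\subsection{Further remarks}
\begin{remark}
We do not decide whether $\cN$ can be taken empty. That is a question about continuing a sample of $\mu_s$ backwards in time; see \cite{BLT26} for recent work on backward continuation. Our argument alone cannot settle it, because it applies equally to the two-dimensional Euler equations. Their flow $\Psi_t$ is invertible, and the choice $\nu_0=\sum_{j\ge1}2^{-j}(\Psi_{-t_j})_\#\mu_1$ makes any given sequence of times $t_j$ exceptional.
\end{remark}

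\subsection{Organisation of the paper}
Section~\ref{sec:prelim} recalls local well-posedness and gives a product estimate. Section~\ref{sec:gauss} constructs the set of full measure, and Section~\ref{sec:local} bounds the time derivatives of a solution. Section~\ref{sec:sing} contains the Taylor argument and concludes.

\section{Preliminaries}\label{sec:prelim}

The only result about \eqref{eqn:NSE} that we quote is classical local well-posedness; see \cite{FK64} and \cite[Chapters~15 and~17]{Tay11}. It follows from the contraction principle and the bound
$\norm{\re^{t\Delta}B(v,w)}{\dot H^\sigma}\lesssim t^{-1/2}\norm{v}{\dot H^\sigma}\norm{w}{\dot H^\sigma}$.

\begin{lemma}\label{lem:lwp}
Mild solutions are unique, the sets $\WP(t)$ are Borel, and the maps $\Phi_t$ are continuous. For every $R>0$ there is $\tau\in(0,1)$ such that every divergence-free $v$ with $\norm{v}{\dot H^\sigma}\le R$ lies in $\WP(\tau)$ and satisfies $\norm{\Phi_t(v)}{\dot H^\sigma}\le2R$ for $0\le t\le\tau$.
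\end{lemma}

For $a,r\ge0$, define
\[
\norm{v}{a,r}:=\sum_{n\ne0}|n|^r\re^{a|n|^2}|\widehat v(n)|\in[0,\infty].
\]
This quantity increases with $a$ and $r$, and $\norm{\Delta v}{a,r}=\norm{v}{a,r+2}$. Let $W^r$ be the Banach space with norm $\norm{\cdot}{0,r}$. For $a>0$ we have
\begin{equation}\label{eqn:embed}
\norm{v}{0,6}\lesssim\norm{v}{\dot H^\sigma}\le\norm{v}{\dot H^{\sigma+1}}\lesssim_a\norm{v}{a,6},
\end{equation}
where the first bound uses the Cauchy--Schwarz inequality and $\sigma>\frac d2+6$.

\begin{lemma}\label{lem:prod}
For $a,r\ge0$ and $j,\ell\ge1$,
\[
\norm{B(v,w)}{\frac a{j+\ell},\,r}\le2^{r+1}\norm{v}{\frac aj,\,r+1}\norm{w}{\frac a\ell,\,r+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:B}, the left-hand side is at most
\[
\sum_{p,q\ne0}|p+q|^{r+1}\re^{a|p+q|^2/(j+\ell)}\,|\widehat v(p)|\,|\widehat w(q)|.
\]
Now use $|p+q|\le2|p||q|$ and the Cauchy--Schwarz inequality in the form
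$\frac{|p+q|^2}{j+\ell}\le\frac{|p|^2}{j}+\frac{|q|^2}{\ell}$.
\end{proof}

\section{Gaussian estimates}\label{sec:gauss}

For a vector field $v=(v_1,\dots,v_d)$ and an integer $k\ge1$, let
\[
Q_k(v):=\int_{\TT^d}v_1v_2\cos(2kx_1)\,\rd x.
\]
For $a>0$ and an integer $M\ge1$, define
\[
\cG_{a,M}:=\bigl\{v:\ \nabla\cdot v=0,\quad\norm{v}{a,6}\le M,\quad
|Q_k(v)|\ge\re^{-\frac52ak^2}\text{ for all }k\ge M\bigr\}.
\]
This set is closed in $\dot H^\sigma$ and bounded in $\dot H^{\sigma+1}$. Hence it is compact, both in $\dot H^\sigma$ and in the space of distributions. Let
\[
\cG:=\bigcup_{a\in\QQ,\ a>0}\ \bigcup_{M\ge1}\cG_{a,M}.
\]

\begin{prop}\label{prop:gauss}
For every $s>0$ and $\alpha\in\RR$, we have $\mu_s(\cG)=1$.
\end{prop}

\begin{proof}
Let $v$ have law $\mu_s$, and choose a rational $a$ with $\frac45s<a<s$. By \eqref{eqn:series},
\[
\mathbb E\norm{v}{a,6}\lesssim\sum_{n\ne0}|n|^{6-\alpha}\re^{-(s-a)|n|^2}<\infty.
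\]
It remains to show that, almost surely, $|Q_k(v)|\ge\re^{-\frac52ak^2}$ for all large $k$.

Fix $k\ge1$, and put
\begin{align*}
p&=(k+1,1,0,\dots,0),&\phi_p&=(-1,k+1,0,\dots,0)\cos(p\cdot x),\\
q&=(k-1,-1,0,\dots,0),&\phi_q&=(1,k-1,0,\dots,0)\cos(q\cdot x).
\end{align*}
The fields $\phi_p$ and $\phi_q$ are orthogonal, divergence-free eigenfunctions of $\Delta$, and hence of the covariance of $\mu_s$. So in the $L^2$-orthogonal decomposition
\[
v=X\phi_p+Y\phi_q+w,
\]
the variables $X$, $Y$ and $w$ are independent. Moreover, $X$ and $Y$ are real Gaussians with standard deviations $\rho_p$ and $\rho_q$, where $\rho_n:=\sqrt2\,|n|^{-\alpha-1}\re^{-s|n|^2}$.

The product of the first two components of $X\phi_p+Y\phi_q$ is
\[
-(k+1)X^2\cos^2(p\cdot x)+2XY\cos(p\cdot x)\cos(q\cdot x)+(k-1)Y^2\cos^2(q\cdot x).
\]
Against $\cos(2kx_1)=\cos((p+q)\cdot x)$, the outer terms integrate to zero and the middle term to $\frac12XY$. Since $Q_k$ is a quadratic form, it follows that
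\[
Q_k(v)=\tfrac12(Y+A_1)X+A_2Y+A_3,
\]
where $A_1,A_2,A_3$ depend only on $w$.

A real Gaussian with any mean and with standard deviation at least $\rho$ lies in $[-\delta\rho,\delta\rho]$ with probability at most $2\delta/\sqrt{2\pi}\le\delta$. Conditioning on $w$, we find that $|Y+A_1|>\delta\rho_q$ outside an event of probability at most $\delta$. When this inequality holds, the law of $Q_k(v)$ given $(Y,w)$ is Gaussian with standard deviation at least $\frac12\delta\rho_p\rho_q$. Therefore
\[
\mathbb P\bigl(|Q_k(v)|\le\tfrac12\delta^2\rho_p\rho_q\bigr)\le2\delta.
\]
Take $\delta=k^{-2}$, and note that $|p|^2+|q|^2=2k^2+4$. By the Borel--Cantelli lemma, almost surely, for all large $k$,
\[
|Q_k(v)|>\tfrac12k^{-4}\rho_p\rho_q\gtrsim_{s,\alpha}k^{-2\alpha-6}\re^{-2sk^2}.
\]
This suffices, because $2s<\frac52a$.
\end{proof}

\section{Local theory}\label{sec:local}

The next estimate involves a single time $t$. It expresses the fact that $\partial_t^mu(t)$ is a polynomial of degree $m+1$ in $u(t)$.

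\begin{prop}\label{prop:deriv}
Let $u$ be a mild solution on $[0,T]$, and let $m\in\{0,1,2,3\}$. Then $u\in C^m([0,T];W^{6-2m})$, and for all $a\ge0$ and $t\in[0,T]$,
\begin{equation}\label{eqn:deriv}
\norm{\partial_t^mu(t)}{\frac a{m+1},\,6-2m}\lesssim\bigl(1+\norm{u(t)}{a,6}\bigr)^{m+1}.
\end{equation}
\end{prop}

\begin{proof}
The case $m=0$ follows from \eqref{eqn:embed}. Suppose that the claim holds up to some $m\le2$. The linear map $\Delta$ and, by Lemma~\ref{lem:prod}, the bilinear map $B$ are bounded from $W^{6-2m}$ to $W^{4-2m}$. Thus $\Delta u+B(u,u)\in C^m([0,T];W^{4-2m})$. The mild formulation gives, one Fourier coefficient at a time,
\[
u(t)=u_0+\int_0^t\bigl(\Delta u+B(u,u)\bigr)\,\rd t'.
\]
Hence $u\in C^{m+1}([0,T];W^{4-2m})$, and
\[
\partial_t^{m+1}u=\Delta\partial_t^mu+\sum_{j=0}^m\binom mjB\bigl(\partial_t^ju,\partial_t^{m-j}u\bigr).
\]
Since $(j+1)+(m-j+1)=m+2$, Lemma~\ref{lem:prod} yields
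\[
\norm{\partial_t^{m+1}u}{\frac a{m+2},\,4-2m}
\lesssim\norm{\partial_t^mu}{\frac a{m+1},\,6-2m}
+\sum_{j=0}^m\norm{\partial_t^ju}{\frac a{j+1},\,5-2m}\norm{\partial_t^{m-j}u}{\frac a{m-j+1},\,5-2m}.
\]
By the induction hypothesis, the right-hand side is $\lesssim(1+\norm{u}{a,6})^{m+2}$.
\end{proof}

\section{Return times and proof of singularity}\label{sec:sing}

\subsection{Lower bound on the return time}

\begin{prop}\label{prop:return}
For all $a>0$ and $M\ge1$ there is $h_0>0$ such that $\cG_{a,M}\subseteq\WP(h_0)$ and
\[
\Phi_h(\cG_{a,M})\cap\cG_{a,M}=\emptyset\qquad\text{for all }0<h\le h_0.
\]
\end{prop}

\begin{proof}
All constants in this proof depend only on $d$, $\sigma$, $a$ and $M$. By \eqref{eqn:embed} and Lemma~\ref{lem:lwp}, there is $\tau\in(0,1)$ such that every datum in $\cG_{a,M}$ has a solution $u$ on $[0,\tau]$, with $\norm{u(t)}{0,6}\lesssim1$ on that interval.

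Suppose that $u(0)$ and $u(h)$ both lie in $\cG_{a,M}$, for some $0<h\le\tau$. Put $\eps_k:=\re^{-\frac43ak^2}$, and let $k\ge1$ be the integer with
\[
\eps_k\le h<\eps_{k-1}.
\]
Consider the function
\[
f(t):=\int_{\TT^d}u_2(t,x)\sin(2kx_1)\,\rd x=-\operatorname{Im}\widehat{u_2}(t,n),
\qquad n=(2k,0,\dots,0).
\]
Testing the equation against the divergence-free field $(0,\sin(2kx_1),0,\dots,0)$ gives
\begin{equation}\label{eqn:ode}
f'+4k^2f=2k\,Q_k(u).
\end{equation}
Since $|n|^2=4k^2$ and $\re^{-a|n|^2}=\eps_k^3\le h^3$, the definition of $\cG_{a,M}$ gives
\begin{equation}\label{eqn:ends}
4k^2|f(0)|\le Mh^3,\qquad4k^2|f(h)|\le Mh^3.
\end{equation}
Next, apply \eqref{eqn:deriv} with $m=2$ at $t=0$, and then with $m=3$ and $a$ replaced by $0$ on all of $[0,h]$. We obtain
\[
|f''(0)|\lesssim\re^{-a|n|^2/3}=\eps_k\le h,\qquad\sup_{[0,h]}|f'''|\lesssim1.
\]
By Taylor's formula,
\[
h|f'(0)|\le|f(h)|+|f(0)|+\tfrac12h^2|f''(0)|+\tfrac16h^3\sup_{[0,h]}|f'''|\lesssim h^3.
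\]
Together with \eqref{eqn:ode} and \eqref{eqn:ends}, this shows that $|Q_k(u(0))|\lesssim h^2<\eps_{k-1}^2$. As $u(0)\in\cG_{a,M}$, either $k<M$ or
\[
\re^{-\frac52ak^2}\lesssim\re^{-\frac83a(k-1)^2}.
\]
Because $\frac52<\frac83$, in both cases $k\le k_*$ for some $k_*=k_*(d,\sigma,a,M)$. Hence $h\ge\eps_{k_*}$, and any positive $h_0<\min\{\tau,\eps_{k_*}\}$ has the required property.
\end{proof}

\subsection{Proof of singularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a$ and $M$, let $h_0$ be given by Proposition~\ref{prop:return}, and consider the Borel sets
\[
E_t:=\{u_0\in\WP(t):\Phi_t(u_0)\in\cG_{a,M}\},\qquad t>0.
\]
If $u_0\in E_t$ and $0<h\le h_0$, then $\Phi_{t+h}(u_0)=\Phi_h(\Phi_t(u_0))\notin\cG_{a,M}$. So the sets $E_t$ are pairwise disjoint as $t$ ranges over any interval of length $h_0$. In a disjoint family, only countably many sets can have positive probability. Hence $\nu_t(\cG_{a,M})=\nu_0(E_t)=0$ for all $t>0$ outside a countable set $\cN_{a,M}$.

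Let $\cN$ be the union of the sets $\cN_{a,M}$ over rational $a>0$ and integers $M\ge1$. Then $\cN$ is countable, and $\nu_t(\cG)=0$ for $t\notin\cN$. By Proposition~\ref{prop:gauss}, $\mu_s(\cG)=1$ for every $s>0$ and $\alpha\in\RR$. Thus $\nu_t\perp\mu_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Repeat the preceding proof with $E_t:=\widetilde\Phi_t^{-1}(\cG_{a,M})$. Since $\cG_{a,M}\subseteq\WP(h)$ for $0<h\le h_0$, the hypothesis gives $\widetilde\Phi_{t+h}(u_0)=\Phi_h(\widetilde\Phi_t(u_0))$ for $u_0\in E_t$, which is the identity used there.
\end{proof}

\end{document}
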